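# A sharp threshold for cavity-induced bistability between extended and localized states of a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-interacting condensate in a driven cavity with two incommensurate modes was found numerically to be bistable between an extended and a localized state [L. Zhou *et al.*, Phys. Rev. A **84**, 043606 (2011)]. We determine when this happens in the infinite lattice. For every irrational wavenumber ratio there is a sharp threshold in the collective atom-cavity coupling, and it exceeds an absolute positive constant. Below the threshold the localization transition is continuous at every detuning. Above it the two phases coexist for a suitable drive, and for Diophantine ratios both states are spectrally stable at any cavity linewidth. The main step is a theorem on the Aubry-André model itself: its ground-state energy is twice differentiable at the self-dual point, with a bound that is uniform in the wavenumber ratio.

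## I. INTRODUCTION

The system studied here is an ideal Bose-Einstein condensate of $N$ atoms in an optical cavity that supports two standing waves. The stronger wave is held fixed and acts as a deep lattice. The weaker one, the probe mode, is pumped from outside, and its wavenumber is $\beta$ times that of the first. For irrational $\beta$ the atoms see an Aubry-André (AA) potential [2]. Its depth is set by the number of probe photons, which in turn depends on where the atoms sit.

Zhou, Pu, Zhang, Zhao and Zhang [1] showed that this feedback can make the condensate bistable between an extended and a localized state. They treated $\beta=1/2$ with a two-mode model and simulated 50 sites at the inverse golden ratio. The conditions for bistability in the infinite lattice were left open.

These conditions depend on how strongly the AA ground state responds to a change of the potential at the localization transition. For the golden ratio, numerical scaling gives a correlation-length exponent $1$ and a dynamical exponent near $2.374$ [3,4], which suggests a finite response. The scaling depends on $\beta$, however, and in general it is not a power law [5]. Third-order transitions have been found numerically for fermions [6], and there are rigorous estimates of the ground-state energy itself [7]. We know of no proof, for any irrational $\beta$, that the critical response is finite.

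This raises three questions. Does arbitrarily weak feedback make the transition hysteretic? If not, where is the threshold? Are the coexisting states stable when the photon lifetime is finite?

Later work on cavity backaction has treated self-induced localization of a single atom [8,9] and, numerically, families of bistable localized modes in shallow lattices [10]. It does not answer these questions. We answer them for the tight-binding mean-field model of Ref. [1].

Several of our tools are known. We use the chiral gauge of the AA model [11,12], the Chambers relation [13] and Leggett's variational bound on the phase stiffness [14]. Cutting weak bonds and exchanging two currents by a symmetry are also used at critical coupling in Refs. [12,15], for other purposes. The stability argument extends the red-detuning criterion familiar from optomechanics [16]. The new ingredient is a differential inequality for the response that stays integrable up to the critical point.

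Section II defines the model and states the results. Section III proves the differential inequality for superlattices, uniformly in the period. Section IV passes to the quasiperiodic lattice and treats the steady states and their stability. Section V concludes.

## II. MODEL

The tight-binding equations of Ref. [1] for the atomic amplitudes $c_j$ and the probe amplitude $\alpha$ can be written as

$$
i\dot c=-JH_\lambda c,\qquad \dot\alpha=\kappa\,[\,i(d+gz)-1\,]\,\alpha+\eta ,\tag{1}
$$

where

$$
(H_\lambda c)_j=c_{j+1}+c_{j-1}+2\lambda B_jc_j,\qquad B_j=\cos2\pi\beta j,\qquad z=\langle B\rangle .
$$

Here $J$ is the tunneling rate, $\kappa$ the cavity decay rate and $\eta$ the pump amplitude. With the light shift per photon $U_0>0$, the Wannier overlap $\chi>0$ and the shifted detuning $\Delta_c$ of Ref. [1], we have set

$$
\lambda=\frac{\chi U_0|\alpha|^2}{2J},\qquad g=\frac{NU_0\chi}{\kappa},\qquad d=\frac{\Delta_c}{\kappa},\qquad P=\frac{\chi U_0\eta^2}{2J\kappa^2}.
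$$

Thus $g$ is the collective coupling and $P$ is the scaled pump power.

Let $E(\lambda)$ be the top of the spectrum of $H_\lambda$, maximized over a phase added in the cosine. The phase is immaterial for irrational $\beta$, and $-JE$ is the ground-state energy. The function $E$ is convex in $\lambda$ and continuous in $\beta$ [17]. It obeys the duality $E(\lambda)=\lambda E(1/\lambda)$ [2].

As in the imaginary-time calculation of Ref. [1], we take the atoms to occupy the ground state of the potential they create. A *steady state* is then a pair $(\lambda,z)$ with

$$
2z=E'(\lambda),\qquad P=\mathcal P\equiv\lambda\,(1+x^2),\qquad x=d+gz .\tag{2}
$$

If $E$ has a kink, we allow any $2z$ between the one-sided derivatives. By convexity, this covers every infinite-size limit of finite-lattice ground states.

For irrational $\beta$ the Lyapunov exponent on the spectrum is $\max(0,\ln\lambda)$ [18], so $\lambda=1$ separates the two phases. Call $\beta$ *Diophantine* if $\operatorname{dist}(k\beta,\mathbb Z)\ge c\,k^{-\tau}$ for some $c,\tau>0$ and all integers $k\ge1$. Almost every $\beta$ is Diophantine, and so is the golden ratio. For such $\beta$ the ground state is extended when $\lambda<1$ and exponentially localized when $\lambda>1$ (Sec. IV C).

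**Theorem 1 (finite critical response).** *There is an absolute constant $C_0$ such that the following holds for every irrational $\beta$. The function $E$ is differentiable at $\lambda=1$, where $z=z_c=E(1)/4$, and*

$$
|z-z_c|\le C_0\,|\ln\lambda|\qquad\text{for all }\lambda>0 .\tag{3}
$$

*Moreover, the susceptibility $S_c=\lim_{\lambda\to1}(z-z_c)/(\lambda-1)=E''(1)/2$ exists.*

Define

$$
g_c(\beta)=\inf_{0<\lambda_1<1<\lambda_2}\ \frac{\lambda_2-\lambda_1}{\sqrt{\lambda_1\lambda_2}\,(z_2-z_1)},\qquad 2z_i=E'(\lambda_i).\tag{4}
$$

A jump or an infinite slope of $z$ at $\lambda=1$ would give $g_c=0$. Theorem 1 excludes both.

**Theorem 2 (threshold).** *Let $\beta$ be irrational.*

*(a) The threshold satisfies $1/C_0\le g_c\le\min\{1/S_c,\ 11/|\sin\pi\beta|\}$.*

*(b) Let $g<g_c$ and let $d$ be arbitrary. Put $x_c=d+gz_c$ and $P_c=1+x_c^2$. All steady states have $\lambda<1$ if $P<P_c$, and $\lambda>1$ if $P>P_c$. As $P\to P_c$, they satisfy*

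$$
\ln\lambda=\frac{1+x_c^2}{1+x_c^2+2gx_cS_c}\,\ln\frac P{P_c}\ [1+o(1)] .\tag{5}
$$

*(c) Let $g>g_c$. For some $d$ and all $P$ in an open interval, a steady state with $\lambda<1$ coexists with one with $\lambda>1$. If $\beta$ is Diophantine, the interval and the states can be chosen so that the linearization of Eq. (1) about either state has no spectrum in the open right half-plane, for any $\kappa/J$.*

## III. SUPERLATTICE

In this section $\beta=p/q$ is a reduced fraction with $q\ge3$, and $s=\ln\lambda>0$. The letter $C$ denotes absolute constants that may change from line to line. In particular, they do not depend on $p$ or $q$.

### A. Mapping to a ring with weak bonds

On $\mathbb C^q$, let $U$ be the cyclic shift $j\to j+1$ and let $V=\operatorname{diag}(e^{2\pi i\beta j})$. Put $a=e^{-s/2}$ and $b=e^{s/2}$. The Bloch matrices of $\lambda^{-1/2}H_\lambda$, with an arbitrary phase in the cosine, are

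$$
H(k_1,k_2)=a\,e^{ik_1}U+b\,e^{ik_2}V+\text{h.c.}
$$

Making the off-diagonal entries of a Hermitian matrix non-negative cannot lower its top eigenvalue. We use this in the site basis to remove $k_1$, and then in the Fourier basis to remove $k_2$. Hence $H=H(0,0)$ has the largest top eigenvalue in the family, namely

$$
\mathcal E(s)=\lambda^{-1/2}E(\lambda).
$$

This eigenvalue is simple, and we call its normalized eigenvector $\psi$. By duality, $\mathcal E$ is even in $s$.

The operator $M=U^\dagger V$ satisfies $MU=e^{2\pi i\beta}UM$. Its eigenvalues are therefore $e^{i\theta_m}$ with $\theta_m=\theta_0+2\pi\beta m$, and $U$ permutes its eigenvectors cyclically. Since

$$
H(k_1,k_2)=e^{ik_1}U\big(a+b\,e^{i(k_2-k_1)}M\big)+\text{h.c.},
$$

the eigenbasis of $M$ turns this matrix into a ring with no on-site potential. The parameter $k_1$ sets the flux through the ring. The hopping moduli are $t(\theta_m+k_2-k_1)$, where

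$$
t(\theta)=\sqrt{2\cosh s+2\cos\theta}.
$$

Two facts follow.

1. For every $\vartheta$, the ring or infinite chain with hoppings $t(\vartheta+2\pi\beta m)$ has its spectrum bounded above by $\mathcal E$.
2. The flux of $H$ itself vanishes, because a nonzero flux strictly lowers the top eigenvalue.

After a diagonal gauge transformation, $H$ is thus the ring with positive hoppings $t_m=t(\theta_m)$ between sites $m$ and $m+1$, and $\psi_m>0$. We call this the ring basis.

For a sequence $F_m$, let $[F]$ be the Hermitian matrix whose only nonzero entries are $t_mF_m$ at position $(m+1,m)$ and their conjugates. Thus $H=[1]$. Define

$$
w_m=t_m\psi_m\psi_{m+1},\qquad f_m=\frac{2\sin\theta_m}{t_m^2},\qquad h_m=\frac{2\sinh s}{t_m^2}.
$$

For real $F$ we have $\langle\psi,[F]\psi\rangle=2\sum w_mF_m$, so $\sum w_m=\mathcal E/2$. For real $u$, with $\nabla u_m=u_{m+1}-u_m$, the eigenvalue equation gives

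$$
\langle u\psi,(\mathcal E-H)\,u\psi\rangle=\sum_m w_m(\nabla u_m)^2.\tag{6}
$$

The two central quantities are

$$
\Lambda=\sum_m\frac{w_m}{t_m^2},\qquad Y=\sum_m w_mh_m^2 .
$$

Since $t_m\ge s$, we have $0<\Lambda\le1/s$.

The derivatives of the ring matrix are $\partial_sH=\tfrac12[h]$ and $\partial_s^2H=[\,t^{-2}\cosh s-h^2/4\,]$. First-order perturbation theory gives $\mathcal E'=2\Lambda\sinh s$. The second-order term is non-negative for a top eigenvalue, so $\mathcal E''\ge2\Lambda\cosh s-Y/2$. Combining the two,

$$
\mathcal E'=2\Lambda\sinh s,\qquad \Lambda'\ge-\frac{Y}{4\sinh s}.\tag{7}
$$

To keep $\Lambda$ bounded as $s\to0$, we need $Y/s$ to be integrable. The difficulty comes from the weak bonds, where $t_m$ is close to zero.

### B. A sum rule

**Lemma 1.** *For every real sequence $u$ on the ring,*

$$
Y\le\sum_m w_m(1-\nabla u_m)^2+2\max_m|u_m|\ \big\|[ih]\psi\big\| .\tag{8}
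$$

*Proof.* Shift all $\theta_m$ by $\vartheta$. The top eigenvalue of the ring is maximal at $\vartheta=0$. Direct differentiation gives

$$
\partial_\vartheta H=-\tfrac12[f],\qquad \partial_\vartheta^2H=\tfrac14[h^2-1].
$$

The vanishing of the first derivative of the eigenvalue means that $[f]\psi\perp\psi$. The sign of its second derivative means that

$$
Y+\langle[f]\psi,(\mathcal E-H)^{-1}[f]\psi\rangle\le\mathcal E/2.\tag{9}
$$

Fix $\gamma>0$. For a Hermitian matrix $A$ write $\mathcal N(A)=\langle A\psi,(\mathcal E+\gamma-H)^{-1}A\psi\rangle$. Consider the two currents

$$
I_\pm=ia(U-U^\dagger)\pm ib(V-V^\dagger)=iU(a\pm bM)+\text{h.c.}
$$

In the site basis, $H$ and $\psi$ are real, the first term of $I_\pm$ is imaginary, and the second is real. The cross terms in $\mathcal N$ therefore cancel, and $\mathcal N(I_+)=\mathcal N(I_-)$.

In the ring basis,

$$
I_+=[i],\qquad I_-=\Big[\,i\,\frac{a-be^{i\theta}}{a+be^{i\theta}}\Big]=[f]-[ih].
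$$

Here again $H$ and $\psi$ are real, while $[f]$ is real and $[ih]$ is imaginary. With Eq. (9),

$$
\mathcal N(I_+)=\mathcal N([f])+\mathcal N([ih])\le\frac{\mathcal E}2-Y+\frac{\|[ih]\psi\|^2}{\gamma}.
$$

For a lower bound, use $\mathcal N(I_+)\ge2\operatorname{Re}\langle\phi,I_+\psi\rangle-\langle\phi,(\mathcal E+\gamma-H)\phi\rangle$ with $\phi=iu\psi$. Since $\langle\phi,I_+\psi\rangle=\sum w_m\nabla u_m$, Eq. (6) gives

$$
\mathcal N(I_+)\ge\frac{\mathcal E}2-\sum_m w_m(1-\nabla u_m)^2-\gamma\max_m u_m^2 .
$$

Comparing the two bounds and optimizing over $\gamma$ proves Eq. (8). ∎

### C. Weight of the condensate near weak bonds

From now on $s\le1$, so that $\mathcal E\le5$. With $\varphi_m=(\theta_m-\pi)/2$ we have

$$
t_m^2=4\sinh^2(s/2)+4\sin^2\varphi_m,\qquad \varphi_{m+1}=\varphi_m+\pi\beta .
$$

Hence $0\le t_m-2|\sin\varphi_m|\le2s$. Moreover,

$$
t_m\le\epsilon\quad\Longrightarrow\quad\big|\,t_{m+n}-2|\sin\pi\beta n|\,\big|\le3\epsilon\quad\text{for all }n,\tag{10}
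$$

because $t_m\le\epsilon$ forces $2\sinh(s/2)\le\epsilon$ and $\operatorname{dist}(\varphi_m,\pi\mathbb Z)\le\pi\epsilon/4$.

**Lemma 2.** *For $0<\epsilon\le1$,*

$$
\sum_{m:\,t_m\le\epsilon}(\psi_m^2+\psi_{m+1}^2)\le C\sqrt\epsilon .
$$

*Proof.* We may assume that the sum is not empty. Remove the bonds with $t_m\le\epsilon$, so that the ring splits into segments. For the segment that follows bond $m$, put $\phi_n=\psi_{m+n}$ on the segment and $\phi_n=0$ for larger $n$. Define

$$
\mathcal K(\phi)=4\sum_{n\ge1}|\sin\pi\beta n|\,\phi_n\phi_{n+1}.
$$

Removing the bonds changes $\langle\psi,H\psi\rangle$ by at most $2\epsilon$. Replacing the other hoppings according to Eq. (10) changes it by at most $6\epsilon$. The sum of $\mathcal K(\phi)$ over all segments is therefore at least $\mathcal E-8\epsilon$.

Extend each $\phi$ to $\mathbb Z$ by $\phi_{1-n}=\phi_n$, and use it as a trial vector for the chain with hoppings $2|\sin(\pi\beta n+\tau)|$, where $0<\tau\le1$. These hoppings are no larger than $t(\pi+2\tau+2\pi\beta n)$, so the expectation value is at most $2\mathcal E\sum_{n\ge1}\phi_n^2$. Since $|\sin(y+\tau)|+|\sin(y-\tau)|\ge2\cos\tau\,|\sin y|$, we obtain

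$$
2\phi_1^2\sin\tau+\mathcal K(\phi)\cos\tau\le\mathcal E\sum_{n\ge1}\phi_n^2 .
$$

Summing over segments gives

$$
2\sin\tau\sum_{t_m\le\epsilon}\psi_{m+1}^2\le\mathcal E\tau^2/2+8\epsilon .
$$

Now take $\tau=\sqrt\epsilon$. The terms $\psi_m^2$ are bounded in the same way after reversing the ring. ∎

We have $t_m^2h_m^2\le Cs^2/t_m^2\le C$. Splitting the bonds at $t_m=\epsilon=s^{4/5}$ and using Lemma 2 gives

$$
\|[ih]\psi\|^2\le2\sum_m t_m^2h_m^2(\psi_m^2+\psi_{m+1}^2)\le C\Big(\sqrt\epsilon+\frac{s^2}{\epsilon^2}\Big)\le Cs^{2/5}.
$$

For an integer $L\le q$, divide the bonds of the ring into consecutive blocks $\mathcal I$ with $L\le|\mathcal I|\le2L$. Let $R_{\mathcal I}=\sum_{m\in\mathcal I}1/w_m$, the resistance of the block. In Lemma 1 choose

$$
1-\nabla u_m=\frac{|\mathcal I|}{w_mR_{\mathcal I}}\qquad(m\in\mathcal I).
$$

Then $u$ can be taken to vanish at the ends of every block, and $|u|\le2L$. The result is

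$$
Y\le4L^2\sum_{\mathcal I}\frac1{R_{\mathcal I}}+CLs^{1/5}.\tag{11}
$$

### D. An integrable bound

**Lemma 3.** *There is an absolute constant $s_1\in(0,1)$ such that*

$$
Y\le\frac{C\,(1+\Lambda)}{\ln^2s}\qquad\text{whenever }1/q\le s\le s_1 .\tag{12}
$$

*Proof.* Put $Q=s^{-1/10}$, which is large when $s_1$ is small. By Dirichlet's theorem there are coprime integers $p'$ and $r$ with

$$
1\le r\le Q,\qquad |r\beta-p'|\le1/Q .
$$

Note that $q\ge Q^{10}$, so all blocks and segments used below fit in the ring. There are three cases.

*Case 1: $r>Q^{1/8}$.* Take $L=r$. Modulo $\pi$, any $r$ consecutive phases $\varphi_m$ lie within $\pi/r$ of distinct points of a translate of $(\pi/r)\mathbb Z$. Since $s\le1/r$, the $j$th smallest of the corresponding hoppings is at most $Cj/r$. Each block therefore has $\sum_{\mathcal I}1/t_m\ge(r\ln r)/C$. By the Cauchy-Schwarz inequality,

$$
\frac{(r\ln r)^2}{C}\le\Big(\sum_{m\in\mathcal I}\frac1{t_m}\Big)^2\le R_{\mathcal I}\sum_{m\in\mathcal I}\frac{w_m}{t_m^2}.
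$$

Summing over blocks gives $\sum1/R_{\mathcal I}\le C\Lambda/(r\ln r)^2$. Since $\ln r\ge|\ln s|/80$, Eq. (11) yields

$$
Y\le C\Lambda/\ln^2s+Cs^{1/10}.
$$

For the other two cases we compare with the $r$-periodic chains that have hoppings $\tilde t_n=2|\sin(\varphi+\pi np'/r)|$. Let

$$
T=T_{r-1}\cdots T_0,\qquad T_n=\begin{pmatrix}y&-\tilde t_n^{\,2}\\1&0\end{pmatrix},\qquad D(y)=\operatorname{tr}T .
$$

Each term of $D$ contains at most $r/2$ factors $\tilde t_n^{\,2}$, so $D$ is a trigonometric polynomial in $2\varphi$ of degree less than $r$. By cyclicity of the trace it has period $2\pi/r$ in $2\varphi$. It is therefore independent of $\varphi$, which is the Chambers relation.

Let $D_n(y)$ be the characteristic polynomial of the open segment of sites $1,\dots,n$. Then $T(1,0)^{\mathsf T}=(D_r,D_{r-1})^{\mathsf T}$. We draw two conclusions.

- At $\varphi=0$ we have $\tilde t_0=0$, so $D=D_r$. Thus $D$ is the characteristic polynomial of the $r$-site segment with hoppings $2|\sin(\pi np'/r)|$, $1\le n<r$. Let $y_1$ be its largest root.
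- For every $\varphi$, the identity $T^2=DT-\det T$ gives $D_{2r-1}=D\,D_{r-1}$. Hence every segment of $2r-1$ sites, at any phase, has the eigenvalue $y_1$.

*Case 2: $r\le Q^{1/8}$ and $\mathcal E-y_1\le Q^{-1/2}$.* Take $L=2r$. Each block contains $2r-1$ consecutive interior sites, on which the hoppings are within $C/Q$ of a periodic sequence $\tilde t_n$. These sites therefore support a real unit vector $\phi$ with

$$
\langle\phi,(\mathcal E-H)\phi\rangle\le CQ^{-1/2}.
$$

The ratio $u=\phi/\psi$ vanishes at the ends of the block. Equation (6) and the Cauchy-Schwarz inequality give $\max u^2\le CR_{\mathcal I}Q^{-1/2}$. Since $\sum u^2\psi^2=1$,

$$
\frac1{R_{\mathcal I}}\le CQ^{-1/2}\sum_{\text{interior of }\mathcal I}\psi_m^2 .
$$

The interiors of different blocks are disjoint. Equation (11) thus gives $Y\le Cr^2Q^{-1/2}+Crs^{1/5}\le Cs^{1/40}$.

*Case 3: $r\le Q^{1/8}$ and $\mathcal E-y_1>Q^{-1/2}$.* Here we show that the condensate avoids the weak bonds. Define

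$$
W(\epsilon)=\sum_{m:\,t_m\le\epsilon}\ \sum_{n=1}^r\psi_{m+n}^2\le r,\qquad \epsilon_k=\frac{1+7k}{Q}\quad(0\le k\le31).
$$

Suppose that $t_m\le\epsilon_k$ with $k\le30$. Since $|t_{m\pm r}-t_m|\le2\pi/Q$, we have $t_{m\pm r}\le\epsilon_{k+1}$.

By Eq. (10), the restriction of $H$ to the sites $m+1,\dots,m+r$ has top eigenvalue at most $y_1+C/Q$. For small $s_1$ this is at most $\mathcal E-\frac12Q^{-1/2}$. On this segment the eigenvalue equation has only the two boundary sources $t_m\psi_m$ and $t_{m+r}\psi_{m+r+1}$. Inverting it gives

$$
\sum_{n=1}^r\psi_{m+n}^2\le8Q\,\epsilon_{k+1}^2\,(\psi_m^2+\psi_{m+r+1}^2).
$$

The sites $m$ and $m+r+1$ belong to the segments that follow bonds $m-r$ and $m+r$. Summing over $m$ therefore gives $W(\epsilon_k)\le(C/Q)\,W(\epsilon_{k+1})$. After 31 steps, $W(1/Q)\le CQ^{-30}=Cs^3$.

Finally, split the sum for $Y$ at $t_m=1/Q$ and use $t_m\ge s$:

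$$
Y=4\sinh^2s\sum_m\frac{\psi_m\psi_{m+1}}{t_m^3}\le Cs^2\Big(Q^3+\frac{\sqrt{W(1/Q)}}{s^3}\Big)\le Cs^{1/2}.
$$

In each case Eq. (12) holds. ∎

Equations (7) and (12) give $\frac{d}{ds}\ln(1+\Lambda)\ge-C/(s\ln^2s)$. Integrating,

$$
\ln(1+\Lambda)+\frac{C}{|\ln s|}\quad\text{is nondecreasing on }[1/q,\,s_1].\tag{13}
$$

Since also $\Lambda\le1/s$, it follows that $\Lambda\le C$ for all $s\ge1/q$.

## IV. QUASIPERIODIC LATTICE

### A. Response at the localization transition

Let $\beta$ be irrational and let $p/q\to\beta$. The convex functions $E$ converge pointwise, so their derivatives converge wherever the limit is differentiable. At these points $\Lambda=\mathcal E'/(2\sinh s)$ satisfies $0\le\Lambda\le C$ for $s>0$, and Eq. (13) holds on $(0,s_1]$.

A bounded monotone function has a one-sided limit, so $\Lambda$ tends to some $\Lambda_c$ as $s\to0^+$. One-sided derivatives of a convex function are limits of its derivatives at nearby points, so the bound and the limit also hold at any kinks. Since $\mathcal E$ is even,

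$$
|\mathcal E'(s)|\le C|\sinh s|,\qquad \mathcal E'(s)=2\Lambda_cs+o(s).
$$

Now $2z=e^{-s/2}(\mathcal E/2+\mathcal E')$. This gives $z_c=E(1)/4$, Eq. (3) for $|s|\le1$, and

$$
S_c=\Lambda_c-E(1)/8 .
$$

For $|s|>1$, Eq. (3) follows from $|z|\le1$. Theorem 1 is proved.

### B. Equilibrium properties: the threshold

*Proof of Theorem 2(a).* Equation (3) gives

$$
z_2-z_1\le C_0\ln\frac{\lambda_2}{\lambda_1}\le C_0\,\frac{\lambda_2-\lambda_1}{\sqrt{\lambda_1\lambda_2}},
$$

so $g_c\ge1/C_0$. Letting both $\lambda_i$ tend to $1$ in Eq. (4) gives $g_c\le1/S_c$.

For the last bound, take a rational approximant and write its ground state in the Fourier basis, with amplitudes $\phi_n$. Let $\nu=\sum\phi_n^2\sin^2\pi\beta n$. Then $z=\sum\phi_n\phi_{n+1}$ and $E/2=1-2\nu+\lambda z$. The uniform trial state gives $E\ge2$, so $2\nu\le\lambda z$. From $|\sin\pi\beta|\le|\sin\pi\beta n|+|\sin\pi\beta(n+1)|$ we get $z|\sin\pi\beta|\le2\sqrt\nu$. Hence

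$$
z\le2\lambda/\sin^2\pi\beta ,
$$

and this bound survives the irrational limit. Take $\lambda_1=\frac1{12}\sin^2\pi\beta$ and $\lambda_2\to1$. Then $z_1\le1/6$ and $z_c\ge1/2$, so $g_c\le3\sqrt{12}/|\sin\pi\beta|<11/|\sin\pi\beta|$. ∎

The other two parts use an elementary property of the cavity line shape. If $x_2-x_1=\sqrt\rho-1/\sqrt\rho$ with $\rho\ge1$, then

$$
\frac1\rho\le\frac{1+x_1^2}{1+x_2^2}\le\rho .\tag{14}
$$

This holds because the shear that maps $(1,x_1)$ to $(1,x_2)$ has singular values $\rho^{\pm1/2}$. The upper bound is attained at $x_1=-\sqrt\rho$, $x_2=-1/\sqrt\rho$.

*Proof of Theorem 2(b).* Letting one of the $\lambda_i$ tend to $1$ in Eq. (4) gives $|z-z_c|\le2\sinh(|s|/2)/g_c$. By Eqs. (2) and (14), every steady state satisfies

$$
\Big|\ln\frac P{P_c}-s\Big|\le2\operatorname{arsinh}\Big(\frac g{g_c}\sinh\frac{|s|}2\Big).
$$

For $g<g_c$, the difference between $|s|$ and the right-hand side is a strictly increasing function of $|s|$ that vanishes at zero. Thus $\ln(P/P_c)$ has the sign of $s$, and $P\to P_c$ forces $s\to0$. Theorem 1 then gives

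$$
\ln\frac P{P_c}=\Big(1+\frac{2gx_cS_c}{1+x_c^2}\Big)s+o(s).
$$

The bracket is at least $1-gS_c>0$, and Eq. (5) follows. ∎

*Proof of coexistence in Theorem 2(c).* If $g>g_c$, there are $\lambda_1<1<\lambda_2$ for which $g(z_2-z_1)=\sqrt\rho-1/\sqrt\rho$ with $\rho>\lambda_2/\lambda_1$. Choose $d$ so that $x_1=-\sqrt\rho$. Then $x_1$ and $x_2$ are both negative, and

$$
\mathcal P_1/\mathcal P_2=\rho\lambda_1/\lambda_2>1 .
$$

The allowed pairs $(\lambda,z)$ form a continuous monotone curve, along which $\mathcal P$ runs from $0$ to $\infty$. For each $P$ between $\mathcal P_2$ and $\mathcal P_1$, Eq. (2) therefore has one solution with $\lambda\le\lambda_1$ and another with $\lambda\ge\lambda_2$. ∎

### C. Dynamics near the coexisting states

Now let $\beta$ be Diophantine. We use one known result, which follows from the reducibility theory of Ref. [19] and is stated as Lemma 5.1 of Ref. [20]. For $0<\lambda<1$ there is a positive, real-analytic, 1-periodic function $\Psi$ with

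$$
\Psi(y+\beta)+\Psi(y-\beta)+2\lambda\cos(2\pi y)\,\Psi(y)=E(\lambda)\,\Psi(y).
$$

Thus $c_j\propto\Psi(\beta j)$ is an extended ground state. The Fourier coefficients of $\Psi$ form an exponentially localized ground state at coupling $1/\lambda$. Below, $\psi$ denotes the real normalized ground state, in $L^2(\mathbb R/\mathbb Z)$ for $\lambda<1$ and in $\ell^2(\mathbb Z)$ for $\lambda>1$. We put $v=(B-z)\psi$, which is orthogonal to $\psi$.

*Continuity of $z$.* For $\lambda<1$, the equation $(E-H_\lambda)(u\psi)=2v$ is equivalent to

$$
F(y-\beta)-F(y)=2v(y)\psi(y),\qquad u(y+\beta)-u(y)=\frac{F(y)}{\psi(y)\psi(y+\beta)}.
$$

Since $\beta$ is Diophantine, such an equation has an analytic solution whenever its right-hand side is analytic and has zero mean. The first right-hand side has zero mean, and the free constant in $F$ arranges this for the second.

For small $\delta$, the positive function $(1+\delta u)\psi$ solves the eigenvalue equation of $H_{\lambda+\delta}$ with eigenvalue $E+2z\delta$, up to a uniform error $O(\delta^2)$. The Schur test gives $E(\lambda+\delta)\le E+2z\delta+O(\delta^2)$. By convexity, $z$ is single-valued and

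$$
z(\lambda+\delta)-z(\lambda)=O(\delta).\tag{15}
$$

Duality extends this to $\lambda>1$, and Theorem 1 covers $\lambda=1$.

*Choice of the two states.* Keep $d$, $\lambda_1$ and $\lambda_2$ as above. Let $\lambda_0>\lambda_2$ be the first point at which $x=0$. If there is none, put $\lambda_0=\mathcal P(\lambda_0)=\infty$. Let $\lambda_3$ minimize $\mathcal P$ between $\lambda_2$ and $\lambda_0$.

If $\lambda_0$ is finite, Eq. (15) gives $\mathcal P(\lambda_0-\delta)=\mathcal P(\lambda_0)-\delta+O(\delta^2)$, so $\mathcal P(\lambda_3)<\mathcal P(\lambda_0)$. In either case we can take any $P$ with

$$
\mathcal P(\lambda_3)<P<\min\{\mathcal P(\lambda_1),\mathcal P(\lambda_0)\}.
$$

Choose the smallest solution of Eq. (2), and the smallest solution beyond $\lambda_3$. The first is extended and the second is localized. At both of them $x<0$, and $\mathcal P(\lambda-\delta)<\mathcal P(\lambda)$ for all small $\delta>0$. Expanding the square in $\mathcal P$ turns this into

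$$
z(\lambda)-z(\lambda-\delta)\le[A+o(1)]\,\delta,\qquad A=\frac{1+x^2}{2\lambda g|x|}.
$$

Integration gives $E(\lambda-\delta)\le E-2z\delta+[A+o(1)]\delta^2$.

On the other hand, for $\gamma>0$ the trial state $\psi-2\delta(E+\gamma-H_\lambda)^{-1}v$ gives

$$
E(\lambda-\delta)\ge E-2z\delta+4\delta^2\langle v,(E+\gamma-H_\lambda)^{-1}v\rangle+O(\delta^3).
$$

Letting $\delta\to0$ and then $\gamma\to0$, we obtain

$$
4\langle v,(E-H_\lambda)^{-1}v\rangle\le A.\tag{16}
$$

*Linear stability.* Write $c=e^{iJEt}(\psi+\xi_1+i\xi_2)$ and $\alpha=\alpha_{\rm ss}(1+\zeta_1+i\zeta_2)$ with real $\xi_i$ and $\zeta_i$. After removing the global phase we may take $\xi_i\perp\psi$. For the extended state, perturbations at other quasimomenta decouple at linear order and evolve unitarily. With $K=J(E-H_\lambda)\ge0$, the linearized equations are

$$
\dot\xi_1=K\xi_2,\qquad \dot\xi_2=-K\xi_1+4J\lambda\zeta_1v,
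$$

$$
\dot\zeta_1=-\kappa(\zeta_1+x\zeta_2),\qquad \dot\zeta_2=\kappa\big(x\zeta_1-\zeta_2+2g\langle v,\xi_1\rangle\big).
$$

The atom-field coupling has finite rank, and the uncoupled system has no spectrum with $\operatorname{Re}\sigma>0$. Any such spectral point is therefore an eigenvalue. Eliminating $\xi_1$, $\xi_2$ and $\zeta_2$ shows that it solves

$$
(1+\sigma/\kappa)^2+x^2=2\lambda g|x|\,S(\sigma),\qquad S(\sigma)=4J\Big\langle v,\frac K{K^2+\sigma^2}\,v\Big\rangle .\tag{17}
$$

If $\operatorname{Re}\sigma>0$ and $\operatorname{Im}\sigma>0$, the left-hand side has a positive imaginary part, while $\operatorname{Im}S\le0$. So there is no root in that quadrant, and by conjugation there is none with $\operatorname{Im}\sigma<0$.

For real $\sigma>0$, Eq. (16) gives $S(\sigma)\le A$. The right-hand side of Eq. (17) is then at most $1+x^2$, and the left-hand side is strictly larger. Hence there is no root with $\operatorname{Re}\sigma>0$, whatever the value of $\kappa/J$. This completes the proof of Theorem 2. ∎

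## V. CONCLUSION

The bistability between extended and localized condensates found in Ref. [1] survives in the infinite lattice, but only when the collective coupling $NU_0\chi/\kappa$ is large enough. The threshold is given by Eq. (4). Below it, no choice of pump or detuning produces coexistence of the two phases, and the inverse localization length grows linearly with the excess pump power. Above it, coexistence can always be arranged, and for Diophantine $\beta$ both states are spectrally stable.

The threshold is nonzero because the AA ground state has a finite susceptibility at its localization transition. We have proved this for every irrational $\beta$, with a single bound for all of them and without any scaling assumption.

We have not evaluated $C_0$ or $g_c(\beta)$ numerically. The results concern ground-state steady states of the tight-binding mean-field model. They leave open the borderline case $g=g_c$, multistability within a single phase, and nonlinear stability.
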